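\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Cp}{C_p}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hQ}{\widehat{Q}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Balayage and prescribed polar sets for\\ $p$-superharmonic functions on metric spaces}
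\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small
{\bf Abstract.}
The balayage of an obstacle can be defined using superharmonic functions
that majorize it either everywhere or quasieverywhere. We settle the
question of whether these definitions agree in nonlinear potential theory.
For obstacles bounded from below they do, in every complete metric space
with a doubling measure and a $p$-Poincar\'e inequality, $1<p<\infty$.
In bounded domains in $\R^n$, $n\ge2$, they agree for all obstacles that are
locally bounded from below if and only if $p\ge2$. We also show that in such
metric spaces, every $G_\delta$-set of capacity zero is the exact set of
poles of a $p$-superharmonic function.}

\section{Introduction}

Sets of capacity zero are easy to dispose of in classical potential theory.
If a superharmonic function $u$ satisfies $u\ge\psi$ outside such a set $E$,
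then one picks a superharmonic $v\ge0$ which is infinite on $E$, and the
functions $u+v/j$ majorize $\psi$ everywhere; see
Armitage--Gardiner~\cite{AG}. This argument is not available for the
$p$-Laplacian, since sums of $p$-superharmonic functions need not be
$p$-superharmonic.

The difficulty already shows in the definition of balayage. Let
$1<p<\infty$ and let $X$ be a complete metric space with a doubling measure
$\mu$ and a $p$-Poincar\'e inequality. Let $\Om\subset X$ be nonempty, bounded
and open, with $\Cp(X\setminus\Om)>0$. We write superharmonic for
$p$-superharmonic. For $\psi:\Om\to(-\infty,\infty]$, put
\begin{align*}
R^\psi&=\inf\{u: u\text{ is superharmonic and }u\ge\psi\text{ everywhere in }\Om\},\\
Q^\psi&=\inf\{u: u\text{ is superharmonic and }u\ge\psi\text{ q.e.\ in }\Om\}.
\end{align*}
The two \emph{balayages} of $\psi$ are $\hR^\psi$ and $\hQ^\psi$, where
$\widehat w(x)=\lim_{r\to0}\inf_{B(x,r)}w$.

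The first one is the balayage used on weighted $\R^n$ by
Heinonen--Kilpel\"ainen--Martio \cite[Chapter~8]{HKM}. For a recent version
with Orlicz growth, see Chlebicka--Kim--Li--Zhang~\cite{CKLZ}. Both balayages
were studied on metric spaces by
Bj\"orn--Bj\"orn--M\"ak\"al\"ainen--Parviainen~\cite{BBMP}, who proved that
$\hR^\psi=\hQ^\psi$ under additional hypotheses on $\psi$ and left the general
case open. To our knowledge it has remained open even on unweighted $\R^n$,
for $p\ne2$. The answer is given by the next two theorems.

\begin{thm}\label{thm-bal}
Let $\psi:\Om\to(-\infty,\infty]$ be locally bounded from below and majorized
q.e.\ by some superharmonic function. Suppose that either
\begin{enumerate}
\item $\psi$ is bounded from below, or
\item $p\ge2$ and $X$ is $\R^n$ with a $p$-admissible weight.
\end{enumerate}
Then
\[
\hR^\psi=\hQ^\psi=Q^\psi\quad\text{and}\quad R^\psi=\max\{\psi,\hR^\psi\}
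\quad\text{everywhere in }\Om.
\]
\end{thm}

No measurability of $\psi$ is required, and the balayage may have infinite
energy. For $p<2$ the lower bound cannot be omitted.

\begin{thm}\label{thm-ex}
Let $1<p<2$ and $n\ge2$. There are a bounded domain $\Om$ in unweighted $\R^n$
and a $p$-harmonic function $h$ in $\Om$ whose only superharmonic majorants
are the functions $h+c$, with constant $c\ge0$.

In particular, if $x_0\in\Om$ and $\psi=h+\mathbf 1_{\{x_0\}}$, then
$\hQ^\psi=h$ and $\hR^\psi=h+1$.
\end{thm}

Theorem~\ref{thm-bal} is a consequence of the following nonlinear
replacement for the sequence $u+v/j$. Note that the convergence holds at
\emph{every} point outside $E$, although $E$ may be dense.

\begin{thm}\label{thm-poles}
Let $u$ be superharmonic in $\Om$, and let $E\subset\Om$ be a $G_\delta$-set
with $\Cp(E)=0$. Suppose that either
\begin{enumerate}
\item\label{c-a} $u$ is bounded from below, or
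\item\label{c-b} $p\ge2$ and $X$ is $\R^n$ with a $p$-admissible weight.
\end{enumerate}
Then there are superharmonic functions $u_1\ge u_2\ge\dots\ge u$ in $\Om$ such that
\[
\{x:u_j(x)=\infty\}=E\cup\{x:u(x)=\infty\},\quad j=1,2,\dots,
\]
and $u_j(x)\to u(x)$ for every $x\in\Om\setminus E$.
\end{thm}

The case $u\equiv0$ characterizes the sets of poles.

\begin{cor}\label{cor-deny}
A set $E\subset\Om$ equals $\{x:u(x)=\infty\}$ for some superharmonic function
$u$ in $\Om$ if and only if $E$ is a $G_\delta$-set with $\Cp(E)=0$.
\end{cor}

This is due to Deny~\cite{Deny} for the Laplacian and to
Kilpel\"ainen~\cite{Kilp} for $p$-Laplace type equations on $\R^n$. On metric
spaces, sets of capacity zero were known to be \emph{contained} in sets of
poles, see Kinnunen--Shanmugalingam~\cite{KS} and~\cite{BBMP}.

To prove Theorem~\ref{thm-poles}, we raise $u$ on a set of small capacity by
solving an obstacle problem, and show that the solution $v$ is not much larger
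than $u$ away from that set. The estimate must not involve the total energy of
$u$ or a modulus of continuity for $u$. Moreover, upper gradients provide no
strong monotonicity. We therefore compare $v$ with $G(u)$, where $G$ is
strictly concave and close to the identity. The concavity yields a Caccioppoli
inequality in which the gradients of both functions are controlled by the
cutoff function alone.

Several ingredients are borrowed. Concave changes of the dependent variable
are a standard way of producing strict supersolutions in viscosity theory, see
e.g.\ Jensen~\cite{Jensen}. Testing with variable convex combinations of two
Newtonian functions is done in Kinnunen--Martio~\cite{KM}, and with Newtonian
cutoff functions and bounded differences in Bj\"orn--Bj\"orn--Latvala
\cite[Theorem~1.4]{BBL}. The pointwise bound comes from De~Giorgi's iteration.
Theorem~\ref{thm-ex} uses the Beltrami equation for the complex gradient (see
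Manfredi~\cite{Manfredi}) and a factorization of Bers--Nirenberg
type~\cite{BN}.

Sections~\ref{sect-prelim} and~\ref{sect-superh} collect the known results that
we need. The Caccioppoli inequality is proved in Section~\ref{sect-cacc}.
Theorem~\ref{thm-poles} is obtained in Section~\ref{sect-poles} and applied to
balayage in Section~\ref{sect-bal}. Section~\ref{sect-ex} contains the
counterexample.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{The assumptions on $p$, $X$, $\mu$ and $\Om$ from the introduction are in
force throughout the paper.} Our reference for this section is Bj\"orn--Bj\"orn
\cite[Chapters~1--5]{BB}. Closed bounded subsets of $X$ are compact, and
$A\Subset\Om$ means that $\overline A\subset\Om$. We fix open sets
$\Om_1\Subset\Om_2\Subset\cdots$ with union $\Om$. The letters $c$ and $C$
denote positive constants which may change from line to line, and
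$t_+=\max\{t,0\}$.

For open $D\subset X$, the Newtonian space $\Np(D)$ consists of the everywhere
defined functions $u\in L^p(D)$ with a $p$-weak upper gradient in $L^p(D)$. The
minimal one is denoted by $g_u$, and
$\|u\|_{\Np(D)}^p=\int_D(|u|^p+g_u^p)\,d\mu$. We have $g_u=g_v$ a.e.\ on
$\{u=v\}$. The space $\Np_0(D)$ consists of the functions in $\Np(X)$ vanishing
outside $D$. On $\R^n$ with a $p$-admissible weight in the sense of~\cite{HKM},
$g_u=|\nabla u|$ a.e., see \cite[Appendix~A]{BB}.

The capacity $\Cp(A)$ is the infimum of $\|u\|_{\Np(X)}^p$ over all $u$ with
$u\ge1$ on $A$, and q.e.\ means outside a set of capacity zero. Such sets have
measure zero, and Newtonian functions can be changed freely on them. The
capacity is countably subadditive and \emph{outer}, that is,
$\Cp(A)=\inf\{\Cp(O):O\supset A\text{ is open}\}$.

The Sobolev--Poincar\'e inequality and the assumption $\Cp(X\setminus\Om)>0$
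give $\kappa>1$ and $C_\Om$ such that
\begin{equation}\label{eq-sob}
\biggl(\int_\Om|\phi|^{\kappa p}\,d\mu\biggr)^{1/\kappa}
\le C_\Om\int_\Om g_\phi^p\,d\mu\quad\text{for all }\phi\in\Np_0(\Om).
\end{equation}
By \cite[Lemma~2.37]{BB},
\begin{equation}\label{eq-sandwich}
\phi\in\Np(D)\ \text{ and }\ 0\le\phi\le\phi_0\in\Np_0(D)
\quad\Longrightarrow\quad\phi\in\Np_0(D).
\end{equation}

\begin{lem}\label{lem-chain}
Let $D$ be bounded and open, let $f_1,\dots,f_m\in\Np(D)$ be bounded, and let
$\Psi\in C^1(\R^m)$. Then $\phi=\Psi(f_1,\dots,f_m)\in\Np(D)$ and
\[
g_\phi\le\sum_{i=1}^m|\partial_i\Psi(f_1,\dots,f_m)|\,g_{f_i}\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Along $p$-almost every curve $\gamma$, parameterized by arc length, each
$f_i\circ\gamma$ is absolutely continuous and
$|(f_i\circ\gamma)'|\le g_{f_i}\circ\gamma$ a.e. The ordinary chain rule then
shows that the right-hand side is a $p$-weak upper gradient of $\phi$.
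\end{proof}

\section{Superharmonic functions and the obstacle problem}\label{sect-superh}

\begin{deff}
A function $u\in\Np_{\rm loc}(D)$ is a \emph{superminimizer} in the open set $D$ if
\[
\int_{\{\phi\ne0\}}g_u^p\,d\mu\le\int_{\{\phi\ne0\}}g_{u+\phi}^p\,d\mu
\quad\text{whenever }0\le\phi\in\Np_0(D).
\]
It is \emph{$p$-harmonic} if it is continuous and both $u$ and $-u$ are
superminimizers. A function $u$ is \emph{lsc-regularized} if
$u(x)=\lim_{r\to0}\essinf_{B(x,r)}u$ for all $x$.

A function $u:D\to(-\infty,\infty]$, which is not identically $\infty$ in any
component of $D$, is \emph{superharmonic} if $\min\{u,k\}$ is an
lsc-regularized superminimizer for every $k\in\R$.
\end{deff}

This is equivalent to the definition by the comparison principle. For that
equivalence and the facts below, see \cite{KM} and \cite[Chapters~7--9]{BB}.

Superharmonic functions are lsc-regularized, locally bounded from below and
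finite q.e. An inequality between two lsc-regularized functions which holds
a.e.\ in an open set holds everywhere in it. Every superminimizer agrees q.e.\
with a superharmonic function, and locally bounded superharmonic functions are
superminimizers. The minimum of two superharmonic functions is superharmonic.
So is the limit of an increasing sequence of superharmonic functions, if it is
finite a.e. A function which is superharmonic in every $\Om_k$ is superharmonic
in $\Om$.

For open $D\subset\Om$, $f\in\Np(D)$ and an obstacle $\psi$, let
\[
\K_{\psi,f}(D)=\{v\in\Np(D):v-f\in\Np_0(D)\text{ and }v\ge\psi\text{ q.e.}\}.
\]
If this class is nonempty, then it contains a q.e.\ unique minimizer $v$ of
$\int_Dg_v^p\,d\mu$, called the \emph{solution of the
$\K_{\psi,f}(D)$-obstacle problem}. It is a superminimizer. The comparison
principle for obstacle problems gives the following.

\begin{lem}\label{lem-comp}
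If $v$ solves the $\K_{\psi,f}(D)$-obstacle problem and $s\in\Np(D)$ is a
superminimizer with $s\ge\max\{\psi,f\}$ q.e., then $v\le s$ q.e.\ in $D$.
\end{lem}

We also need the fundamental convergence theorem.

\begin{thm}\label{thm-fund}
\textup{(Bj\"orn--Bj\"orn--Parviainen~\cite{BBP})}
Let $w$ be the infimum of a nonempty family of superharmonic functions in $\Om$
which is locally uniformly bounded from below. Then $\widehat w$ is
superharmonic and $\widehat w=w$ q.e.
\end{thm}

\section{A Caccioppoli inequality for differences}\label{sect-cacc}

In this section we fix $M\ge1$ and $0<\eps\le1$, and let
\begin{equation}\label{eq-G}
G(t)=(1+\eps)t+\eps(1-e^{-t}),\quad t\in\R.
\end{equation}
Then $G'>0$ and $G''<0$. For $t\ge0$ we have
\begin{equation}\label{eq-G2}
(1+\eps)t\le G(t)\le(1+\eps)t+\eps\quad\text{and}\quad1\le G'(t)\le3.
\end{equation}

Let $D\subset\Om$ be open, let $f\in\Np(D)$ be a bounded superminimizer, and let
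$\sigma\in\Np_0(D)$ with $0\le\sigma\le M$. Let $v$ solve the
$\K_{f+\sigma,f}(D)$-obstacle problem, and put
\[
w=v-G(f).
\]
We call $\eta\in\Np(D)$ an \emph{admissible cutoff} if $0\le\eta\le1$, and if
$\sigma=0$ and $f\ge0$ on $\{\eta>0\}$. It need not vanish near $\partial D$.

\begin{thm}\label{thm-cacc}
Let $\eta$ be an admissible cutoff, $l\ge0$ and $z=(w-l)_+$. Then
\[
\int_D\eta^pz^2(g_v+g_f)^p\,d\mu\le C\int_Dz^2g_\eta^p\,d\mu,
\]
where $C$ depends only on $p$, $M$ and $\eps$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-comp}, we may assume that $f+\sigma\le v\le f+M$ everywhere in
$D$. On $\{\eta z>0\}$ we have $(1+\eps)f\le G(f)<v\le f+M$, and hence
\begin{equation}\label{eq-range}
0\le f\le M/\eps\quad\text{and}\quad z\le v-f=v-f-\sigma\le M
\quad\text{on }\{\eta z>0\}.
\end{equation}
Let $\phi=\eta^pz^2$, which is a $C^1$ function of $(v,f,\eta)$. By
\eqref{eq-range}, $0\le\phi\le M(v-f-\sigma)$. Thus $\phi\in\Np_0(D)$ by
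\eqref{eq-sandwich}, and $v-t\phi\in\K_{f+\sigma,f}(D)$ for $0<t\le1/M$. Write
\[
a=g_v,\quad b=G'(f)g_f\quad\text{and}\quad \rho=p\eta^{p-1}z^2g_\eta.
\]

For small $t>0$, Lemma~\ref{lem-chain} gives
\[
g_{v-t\phi}\le(1-2t\eta^pz)a+2t\eta^pzb+t\rho
=a+t\bigl(2\eta^pz(b-a)+\rho\bigr).
\]
The integral of the $p$th power of the right-hand side is therefore at least
$\int_Da^p\,d\mu$. Since $a,b,\rho\in L^p(D)$, we may differentiate at $t=0$ and
obtain
\begin{equation}\label{eq-var1}
0\le\int_Da^{p-1}\bigl(2\eta^pz(b-a)+\rho\bigr)\,d\mu.
\end{equation}

Next, let $\widetilde\phi=G'(f)^{p-1}\phi\in\Np_0(D)$ and
$\beta=-((G')^{p-1})'>0$. All the functions $v$, $f$ and $\eta$ are bounded, so
the partial derivative of $f+t\widetilde\phi$ with respect to $f$ is positive for
small $t>0$. Hence Lemma~\ref{lem-chain} gives
\[
g_{f+t\widetilde\phi}\le g_f-t\beta(f)\phi g_f
+tG'(f)^{p-1}\bigl(2\eta^pz(a-b)+\rho\bigr).
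\]
As $f$ is a superminimizer, differentiation at $t=0$ now yields
\begin{equation}\label{eq-var2}
\int_D\beta(f)\phi g_f^p\,d\mu\le\int_Db^{p-1}\bigl(2\eta^pz(a-b)+\rho\bigr)\,d\mu.
\end{equation}
Adding \eqref{eq-var1} and \eqref{eq-var2}, we get
\begin{equation}\label{eq-sum}
\int_D\eta^p\bigl(2z(a^{p-1}-b^{p-1})(a-b)+z^2\beta(f)g_f^p\bigr)\,d\mu
\le\int_D(a^{p-1}+b^{p-1})\rho\,d\mu.
\end{equation}

On $\{\eta z>0\}$, it follows from \eqref{eq-G2} and \eqref{eq-range} that
$z\ge z^2/M$, $g_f\le b$ and $\beta(f)g_f^p\ge cb^p$, where $c=c(p,M,\eps)$.
Considering $a\le2b$ and $a>2b$ separately, we also see that
\[
(a^{p-1}-b^{p-1})(a-b)+b^p\ge c(p)(a+b)^p.
\]
Both terms on the left are nonnegative, and so \eqref{eq-sum} implies that
\[
\int_D\eta^pz^2(a+b)^p\,d\mu\le C\int_D\eta^{p-1}z^2(a+b)^{p-1}g_\eta\,d\mu.
\]
The left-hand side is finite. H\"older's inequality with respect to $z^2\,d\mu$
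completes the proof.
\end{proof}

\begin{cor}\label{cor-level}
If $\eta$ is an admissible cutoff and $0\le l<l'$, then
\[
(l'-l)^{p+2}\mu(\{\eta=1\}\cap\{w>l'\})^{1/\kappa}\le C\int_{\{w>l\}}g_\eta^p\,d\mu,
\]
where $C$ depends only on $p$, $M$, $\eps$ and $C_\Om$.
\end{cor}

\begin{proof}
Let $z=(w-l)_+$ and $\phi=\eta z^{1+2/p}$. By Lemma~\ref{lem-chain},
\eqref{eq-sandwich} and \eqref{eq-range}, we have
$\phi\in\Np_0(D)\subset\Np_0(\Om)$ and
\[
g_\phi\le C\eta z^{2/p}(g_v+g_f)+z^{1+2/p}g_\eta.
\]
Since $g_\eta=0$ a.e.\ on $\{\eta=0\}$ and $z\le M$ on $\{\eta>0\}$,
Theorem~\ref{thm-cacc} shows that
$\int_Dg_\phi^p\,d\mu\le C\int_{\{w>l\}}g_\eta^p\,d\mu$. Now apply \eqref{eq-sob}.
\end{proof}

\section{Superharmonic functions with prescribed poles}\label{sect-poles}

The following proposition provides one step of the construction. On $\R^n$ we
write $\A(\xi)=|\xi|^{p-2}\xi$.

\begin{prop}\label{prop-step}
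Let $u$ be superharmonic in $\Om$, and assume \ref{c-a} or \ref{c-b} in
Theorem~\ref{thm-poles}. Let $A\Subset\Om$ with $\Cp(A)=0$, let
$F\subset\Om\setminus\overline A$ be compact, and let $T\in\R$ and $\tau>0$. Then
there are a superharmonic function $v$ in $\Om$ and a constant $M$ such that
\[
u\le v\le u+M\text{ in }\Om,\qquad v\ge T\text{ on }A,\qquad
v\le u+\tau(1+|u|)\text{ on }F.
\]
\end{prop}

\begin{proof}
If $A$ or $F$ is empty, it suffices to add a constant to $u$. Otherwise, choose
an open set $V$ with $A\Subset V\Subset\Om$, and $r>0$, such that
\[
K:=\{x\in X:\dist(x,F)\le2r\}\subset\Om\setminus\overline V.
\]
After adding a constant to $u$ and $T$ and decreasing $\tau$, we may assume that
$u\ge0$ on $K$, and in case \ref{c-a} that $u\ge0$ in $\Om$. Let
$\eps=\min\{1,\tau/3\}$, $u_T=\min\{u,T\}$ and $M=1+\sup_V(T-u_T)$, and let $G$ be
given by \eqref{eq-G}.

\emph{Step 1. Construction of $v$.}
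Take $\zeta\in\Np_0(V)$ such that $0\le\zeta\le1$ and $\zeta=1$ in an open set
$O\supset A$. Since $\Cp$ is outer, $\|\zeta\|_{\Np(X)}$ can be made arbitrarily
small: multiply a test function for the capacity of a neighbourhood of $A$ by a
fixed Lipschitz cutoff function. How small it should be is decided in Step~3. Put
\[
\sigma=(2\zeta-1)_+(T-u_T)\in\Np_0(V),
\]
so that $0\le\sigma\le M$.

Consider integers $k\ge T$ such that $K\cup\overline V\subset\Om_k$. The function
$f_k=\min\{u,k\}$ is a bounded superminimizer in $\Om_k$ and belongs to
$\Np(\Om_k)$. Let $v_k$ be the lsc-regularized solution of the
$\K_{f_k+\sigma,f_k}(\Om_k)$-obstacle problem. Lemma~\ref{lem-comp}, applied with
$s=f_k+M$ and with $s=v_{k+1}$, shows that
\[
f_k\le v_k\le f_k+M\quad\text{and}\quad v_k\le v_{k+1}\quad\text{in }\Om_k.
\]
Moreover, $v_k\ge T$ in $O$, because $f_k+\sigma\ge T$ there. These inequalities
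for $v_k$ hold at every point, as the functions are lsc-regularized. Hence
$v=\lim_{k\to\infty}v_k$ is superharmonic in $\Om$, $u\le v\le u+M$, and $v\ge T$
on $A$.

\emph{Step 2. A measure estimate suffices.}
Let $w_k=v_k-G(f_k)$. We claim that there is $\delta>0$, independent of $k$ and
$\zeta$, such that
\begin{equation}\label{eq-small}
\mu(K\cap\{w_k>\eps\})\le\delta
\end{equation}
implies that
\begin{equation}\label{eq-onF}
v_k\le(1+\eps)f_k+3\eps\quad\text{on }F.
\end{equation}
For $i=0,1,\dots$, let
\[
K_i=\{x:\dist(x,F)\le(1+2^{-i})r\},\quad l_i=(2-2^{-i})\eps,\quad
m_i=\mu(K_i\cap\{w_k>l_i\}).
\]
Let $0\le\eta_i\le1$ be a $2^{i+1}/r$-Lipschitz function which is $1$ on $K_{i+1}$
and $0$ outside $K_i$. It is an admissible cutoff, since $\sigma=0$ and $f_k\ge0$
on $K$. Corollary~\ref{cor-level} gives
\[
m_{i+1}\le C_0\lambda^im_i^\kappa,\quad\text{where }\lambda=2^{(2p+2)\kappa},
\]
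and $C_0$ is independent of $i$, $k$ and $\zeta$. If
$m_0\le\delta:=C_0^{-1/(\kappa-1)}\lambda^{-1/(\kappa-1)^2}$, then
$m_i\le\lambda^{-i/(\kappa-1)}m_0$ by induction. Thus $w_k\le2\eps$ a.e.\ in the
open set $\{x:\dist(x,F)<r\}$. By \eqref{eq-G2}, the inequality in \eqref{eq-onF}
holds a.e.\ in that set. Both sides are lsc-regularized, and the claim follows.

\emph{Step 3. Proof of the measure estimate.}
We show that \eqref{eq-small} holds for all $k$ if $\|\zeta\|_{\Np(X)}$ is small
enough.

In case \ref{c-a}, $\eta=(1-2\zeta)_+$ is an admissible cutoff which equals $1$ on
$K$. Corollary~\ref{cor-level}, with $l=0$ and $l'=\eps$, gives
\[
\eps^{p+2}\mu(K\cap\{w_k>\eps\})^{1/\kappa}\le C\int_Vg_\zeta^p\,d\mu,
\]
with $C$ independent of $k$ and $\zeta$, as required.

In case \ref{c-b}, let $d_k=v_k-f_k$, so that $d_k-\sigma\in\Np_0(\Om_k)$ is
nonnegative q.e. The variational inequalities for $v_k$ and $f_k$ give
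\[
\int_{\Om_k}\A(\nabla v_k)\cdot\nabla(d_k-\sigma)\,d\mu\le0
\le\int_{\Om_k}\A(\nabla f_k)\cdot\nabla(d_k-\sigma)\,d\mu.
\]
Since $p\ge2$, we have $(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^p$, and so
\[
\int_{\Om_k}|\nabla d_k|^p\,d\mu
\le C\int_{\{\sigma>0\}}(|\nabla f_k|^{p-1}+|\nabla d_k|^{p-1})|\nabla\sigma|\,d\mu.
\]
On $\{\sigma>0\}$ we have $f_k=u_T$. The H\"older and Young inequalities yield
\[
\int_{\Om_k}|\nabla d_k|^p\,d\mu
\le C\bigl(\|\nabla u_T\|_{L^p(V)}^{p-1}\|\nabla\sigma\|_{L^p(V)}
+\|\nabla\sigma\|_{L^p(V)}^p\bigr).
\]
The right-hand side is independent of $k$. It tends to $0$ as
$\|\zeta\|_{\Np(X)}\to0$, because
\[
|\nabla\sigma|\le2M|\nabla\zeta|+\mathbf 1_{\{\zeta>1/2\}}|\nabla u_T|.
\]
As $w_k\le d_k$ on $K$, the estimate \eqref{eq-small} follows from \eqref{eq-sob}
and Chebyshev's inequality.

In both cases we can thus choose $\zeta$ so that \eqref{eq-onF} holds for all $k$.
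Letting $k\to\infty$ gives $v\le u+\tau(1+u)$ on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poles}]
Write $E=\bigcap_{j=1}^\infty O_j$, where $\Om\supset O_1\supset O_2\supset\cdots$
are open, and let $\delta_j(x)=\dist(x,X\setminus O_j)$. Enumerate the pairs of sets
\[
\bigl(\{2^{i}\le\delta_j\le2^{i+1}\},\ \{2^{i-1}<\delta_j<2^{i+2}\}\bigr),
\quad j\ge1,\ i\in\mathbf Z,
\]
as $(L_N,V_N)$, $N=1,2,\dots$, with one $N$ for each $(j,i)$. Each $L_N$ is a
compact subset of the open set $V_N\subset\Om$. A point in $E$ lies in infinitely
many $L_N$, while a point outside $E$ lies in only finitely many $V_N$. Put
\[
A_N=E\cap L_N\quad\text{and}\quad F_N=\overline{\Om}_N\setminus V_N.
\]
Then every $x\in\Om\setminus E$ belongs to $F_N$ for all $N\ge N(x)$, say.

Fix $j\ge1$ and let $v_{j,j-1}=u$. For $N\ge j$, obtain $v_{j,N}$ by applying
Proposition~\ref{prop-step} to $v_{j,N-1}$, with $A=A_N$, $F=F_N$, $T=N$ and
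$\tau=2^{-N}$. The sequence increases with $N$, so \ref{c-a} is preserved if it
holds for $u$. Let $s_j=\lim_{N\to\infty}v_{j,N}$. Then $s_j\ge u$, and
$s_j=\infty$ on $E$.

Let $x\in\Om\setminus E$ with $u(x)<\infty$, and let $m=\max\{j,N(x)\}$. Each step
adds at most a constant, and hence $v_{j,m-1}(x)<\infty$. For $N\ge m$,
\[
0\le v_{j,N}(x)-v_{j,N-1}(x)\le2^{-N}(1+|v_{j,N-1}(x)|).
\]
Since $\prod_{N=1}^\infty(1+2^{-N})<3$, it follows that
\[
s_j(x)\le v_{j,m-1}(x)+6\cdot2^{-m}(1+|v_{j,m-1}(x)|)<\infty.
\]
Thus $s_j$ is infinite exactly on $E\cup\{u=\infty\}$. In particular it is finite
q.e., and therefore superharmonic. If $j\ge N(x)$, then $m=j$ and the last
estimate reads
\[
s_j(x)\le u(x)+6\cdot2^{-j}(1+|u(x)|).
\]
The functions $u_j=\min\{s_1,\dots,s_j\}$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-deny}]
Superharmonic functions are lower semicontinuous and finite q.e., which gives the
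necessity. The sufficiency is Theorem~\ref{thm-poles} with $u\equiv0$.
\end{proof}

\section{Balayage}\label{sect-bal}

\begin{proof}[Proof of Theorem~\ref{thm-bal}]
Let $u$ be superharmonic with $u\ge\psi$ q.e. If $\psi$ is bounded from below, then
so is $u$, and thus Theorem~\ref{thm-poles} applies in both cases. Since $\Cp$ is
outer, every set of capacity zero lies in a $G_\delta$-set of capacity zero. In
particular, $\psi$ has a superharmonic majorant. We claim that
\begin{equation}\label{eq-Rmax}
R^\psi\le\max\{\psi,u\}\quad\text{in }\Om.
\end{equation}

Let $x$ be a point where the right-hand side is finite, and put
$t=(\psi(x)-u(x))_+$. The set $\{u+t<\psi\}$ is contained in a $G_\delta$-set
$E\subset\Om\setminus\{x\}$ of capacity zero. The functions given by
Theorem~\ref{thm-poles} for $u+t$ and $E$ majorize $\psi$ everywhere, and their
values at $x$ tend to $u(x)+t$. This proves \eqref{eq-Rmax}. Taking the infimum
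over $u$, and noting that the converse inequality is trivial, we get
\[
R^\psi=\max\{\psi,Q^\psi\}.
\]

By \eqref{eq-Rmax}, $R^\psi\le u$ a.e. As $u$ is lsc-regularized,
$\hR^\psi\le u$ everywhere, and hence $\hR^\psi\le Q^\psi$. On the other hand,
Theorem~\ref{thm-fund} shows that $\hR^\psi$ is superharmonic and that
$\hR^\psi=R^\psi\ge\psi$ q.e. So $Q^\psi=\hR^\psi$. In particular, $Q^\psi$ is
lower semicontinuous and equals $\hQ^\psi$.
\end{proof}

\begin{cor}\label{cor-incr}
Let $\psi_j\nearrow\psi$ pointwise, where $\psi_1$ is bounded from below and $\psi$
has a superharmonic majorant. Then $\hR^{\psi_j}\nearrow\hR^\psi$ and
$R^{\psi_j}\nearrow R^\psi$ everywhere in $\Om$.
\end{cor}

\begin{proof}
The function $s=\lim_{j\to\infty}\hR^{\psi_j}\le\hR^\psi$ is superharmonic and
$s\ge\psi$ q.e. Hence $s\ge Q^\psi=\hR^\psi$. The second claim follows from the
first and the formula $R^{\psi_j}=\max\{\psi_j,\hR^{\psi_j}\}$.
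\end{proof}

\section{The counterexample for $1<p<2$}\label{sect-ex}

\emph{In this section $1<p<2$.} The function $h$ in Theorem~\ref{thm-ex} will have
a very large gradient on a sequence of shells approaching $\partial\Om$. The
coefficient $|\nabla h|^{p-2}$ is then so small on these shells that they insulate
the interior from the boundary.

We write $z=x+iy$ and let $\D$ be the unit disc. The following facts are in
Astala--Iwaniec--Martin \cite[Chapters~3--5]{AIM}. Let $B$ be a disc, $q>2$ and
$\omega\in L^q(B)$, extended by zero. The Cauchy transform $\mathcal C\omega$ is
bounded and $(1-2/q)$-H\"older continuous, with norm at most $C\|\omega\|_{L^q}$.
Moreover,
\[
(\mathcal C\omega)_{\bar z}=\omega\quad\text{and}\quad(\mathcal C\omega)_z=S\omega,
\]
where the norm $\|S\|_q$ of the Beurling transform on $L^q(\C)$ tends to $1$ as
$q\to2$. If $|\omega|\le k|1+S\omega|$ with $k<1$, then $z+\mathcal C\omega$ is a
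$K$-quasiconformal homeomorphism of $\C$, where $K=(1+k)/(1-k)$. Such
homeomorphisms and their inverses preserve null sets, and change Dirichlet
integrals by at most the factor $K$. The family $\mathcal F_K$ of
$K$-quasiconformal homeomorphisms $\Phi$ of $\C$ with $\Phi(0)=0$ and
$|\Phi(1)|=1$ is compact under locally uniform convergence, and the sets
$\Phi^{-1}(\D)$, $\Phi\in\mathcal F_K$, are uniformly bounded.

\begin{lem}\label{lem-grad}
Let $F$ be a nonconstant holomorphic function in $\D$, and let $m\ge0$. Then there
are a quasiconformal homeomorphism $\Phi$ of $\C$, with
$D:=\Phi^{-1}(\D)\Subset\{y>0\}$, and a weak solution $H\in C^1(D)$ of
\[
\dvg(y^m|\nabla H|^{p-2}\nabla H)=0,
\]
such that $|\nabla H|\ge c|F\circ\Phi|$ in $D$ for some $c>0$.
\end{lem}

\begin{proof}
Let $k=(2-p)/p\in(0,1)$ and $K=(1+k)/(1-k)$. Choose $q>2$ with $k\|S\|_q<1$, and a
disc $B=B(0,R)$ containing $\Phi^{-1}(\overline\D)$ for all $\Phi\in\mathcal F_K$.
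By a final translation, it suffices to find $\Phi\in\mathcal F_K$ and $H$ with the
weight $y^m$ replaced by $\rho=(y+R+1)^m$. The function
$b=(2/p)(\log\rho)_{\bar z}$ is bounded in $B$.

Let $\mathcal M$ be the closed convex subset of $L^2(B;\C^2)$ consisting of all
pairs $(\alpha,\beta)$ with $|\alpha|,|\beta|\le1$. For such a pair, the
contraction principle gives unique $\omega_1,\omega_2\in L^q(B)$ satisfying
\[
\omega_1=k\bar\beta\re\bigl(\bar\alpha^2\beta(1+S\omega_1)\bigr)
\quad\text{and}\quad
\omega_2=\bar\alpha\re(k\bar\alpha S\omega_2-b\alpha)\quad\text{in }B.
\]
The contraction constant is at most $k\|S\|_q$. Hence $\omega_1$ and $\omega_2$ are
uniformly bounded in $L^q(B)$, and by dominated convergence they depend
continuously on $(\alpha,\beta)$. Put
\[
\Phi_0=z+\mathcal C\omega_1,\qquad
\Phi=\frac{\Phi_0-\Phi_0(0)}{|\Phi_0(1)-\Phi_0(0)|}\in\mathcal F_K,\qquad
s=\mathcal C\omega_2.
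\]
The normalizing factor is real, and so a.e.\ in $B$,
\begin{equation}\label{eq-belt}
\Phi_{\bar z}=k\bar\beta\re(\bar\alpha^2\beta\Phi_z)\quad\text{and}\quad
s_{\bar z}=\bar\alpha\re(k\bar\alpha s_z-b\alpha).
\end{equation}
With respect to locally uniform convergence, $(\Phi,s)$ depends continuously on
$(\alpha,\beta)$ and stays in a compact set.

Let $\sgn\xi=\xi/|\xi|$ and $\sgn0=0$. Define $\Lambda:\mathcal M\to\mathcal M$ by
\[
\Lambda(\alpha,\beta)=\bigl(\sgn(e^sF\circ\Phi),\ \sgn(e^sF'\circ\Phi)\bigr)
\quad\text{in }\Phi^{-1}(\D),
\]
and by zero elsewhere. If $(\Phi_j,s_j)\to(\Phi,s)$ locally uniformly, with
$\Phi_j,\Phi\in\mathcal F_K$, then the corresponding pairs converge pointwise
outside the null set $\Phi^{-1}(\partial\D\cup\{FF'=0\})$, and thus in $L^2$.
Therefore $\Lambda$ is continuous and has relatively compact range. By Schauder's
theorem it has a fixed point $(\alpha,\beta)$.

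For this fixed point, let $D=\Phi^{-1}(\D)$,
\[
f=e^sF\circ\Phi=\alpha|f|\quad\text{and}\quad P=e^sF'\circ\Phi=\beta|P|.
\]
Then $f\in W^{1,q}_{\rm loc}(D)$ is continuous with isolated zeros, and
$|\alpha|=|\beta|=1$ a.e.\ in $D$. By \eqref{eq-belt},
\begin{align}
f_{\bar z}=P\Phi_{\bar z}+fs_{\bar z}
&=k\re\bigl(\bar\alpha^2(P\Phi_z+fs_z)\bigr)-\re(bf)\nonumber\\
&=k\re(\bar\alpha^2f_z)-\re(bf).\label{eq-f}
\end{align}
In particular $f_{\bar z}$ is real. As $D$ is simply connected, $f=H_x-iH_y$ for
some real $H\in C^1(D)$. Away from the zeros of $f$, it follows from \eqref{eq-f}
that
\begin{align*}
\dvg(\rho|\nabla H|^{p-2}\nabla H)&=2\re\bigl((\rho|f|^{p-2}f)_{\bar z}\bigr)\\
&=\rho|f|^{p-2}\re\bigl(pf_{\bar z}+(p-2)\alpha^2\overline{f_z}+pbf\bigr)=0.
\end{align*}
The vector field $\rho|\nabla H|^{p-2}\nabla H$ is locally bounded, so the isolated
zeros are removable. Finally, $s$ is bounded and $|\nabla H|=|e^s|\,|F\circ\Phi|$.
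\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
Fix $\gamma>1/(2-p)$, and then an integer $N\ge2$ so large that
\[
\sum_{i=1}^\infty\bigl(N^{-i\gamma}+N^{i\gamma}e^{-N^i}\bigr)\le\tfrac12e^{-2}.
\]
Let $n_j=N^j$ and
\[
F(\zeta)=\sum_{j=1}^\infty n_j^\gamma\zeta^{n_j},\quad\zeta\in\D.
\]
On the annulus $A_j=\{\zeta:-2\le n_j\log|\zeta|\le-1\}$, the $j$th term has
modulus at least $e^{-2}n_j^\gamma$, while the moduli of the other terms add up to
at most $\frac12e^{-2}n_j^\gamma$. Hence $|F|\ge\frac12e^{-2}n_j^\gamma$ on $A_j$.
The functions
\[
\theta_j(\zeta)=\min\{1,(-n_j\log|\zeta|-1)_+\}
\]
have compact support in $\D$ and tend to $1$ there. Their gradients vanish outside
$A_j$, and $\int_\D|\nabla\theta_j|^2=2\pi n_j$.

Apply Lemma~\ref{lem-grad} with $m=n-2$. If $n=2$, let $\Om=D$ and let $\Pi$ be the
identity. If $n\ge3$, let $\Pi(x_1,x')=x_1+i|x'|$ for
$(x_1,x')\in\R\times\R^{n-1}$, and let $\Om=\Pi^{-1}(D)$. In both cases $\Om$ is a
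bounded domain and $h=H\circ\Pi$ is $p$-harmonic in $\Om$. (For $n\ge3$, average
the test functions over the rotations of $x'$.) Note that $\nabla h\ne0$ a.e.

The functions $\eta_j=\theta_j\circ\Phi\circ\Pi\in W^{1,2}(\Om)$ are continuous,
have compact support in $\Om$ and tend to $1$ pointwise. By quasiconformality,
$\int_\Om|\nabla\eta_j|^2\,dx\le Cn_j$. Since $p<2$, we conclude that
\begin{equation}\label{eq-parab}
\int_\Om|\nabla h|^{p-2}|\nabla\eta_j|^2\,dx\le Cn_j^{1-\gamma(2-p)}\to0,
\quad\text{as }j\to\infty.
\end{equation}

Now let $u\ge h$ be superharmonic in $\Om$, and fix $t>\inf_\Om(u-h)$. The function
$v=\min\{u,h+t\}$ is superharmonic and locally bounded, and hence a weak
supersolution of the $p$-Laplace equation. Put
\[
w=v-h\in[0,t]\quad\text{and}\quad a=(|\nabla v|+|\nabla h|)^{p-2},
\]
so that $0<a\le|\nabla h|^{p-2}$ a.e. We use the standard inequalities
\[
(\A(\nabla v)-\A(\nabla h))\cdot\nabla w\ge ca|\nabla w|^2
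\quad\text{and}\quad
|\A(\nabla v)-\A(\nabla h)|\le Ca|\nabla w|.
\]
The function $\eta_j^2(t-w)\in W^{1,p}(\Om)$ is nonnegative and has compact
support. Testing both $v$ and $h$ with it and subtracting gives
\[
\int_\Om\eta_j^2a|\nabla w|^2\,dx\le Ct\int_\Om\eta_ja|\nabla w|\,|\nabla\eta_j|\,dx.
\]
The left-hand side is finite, as $a|\nabla w|^2\le(|\nabla v|+|\nabla h|)^p$. By the
Cauchy--Schwarz inequality and \eqref{eq-parab},
\[
\int_\Om\eta_j^2a|\nabla w|^2\,dx
\le Ct^2\int_\Om|\nabla h|^{p-2}|\nabla\eta_j|^2\,dx\to0.
\]
Fatou's lemma shows that $\nabla w=0$ a.e. Since $w=\min\{u-h,t\}$ is
lsc-regularized, it is constant in $\Om$. By the choice of $t$, so is $u-h$.

Finally, let $\psi=h+\mathbf 1_{\{x_0\}}$. Its superharmonic majorants are exactly
the functions $h+c$ with $c\ge1$, and thus $\hR^\psi=h+1$. Since $p<n$, we have
$\Cp(\{x_0\})=0$, and therefore $\hQ^\psi=h$.
\end{proof}

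\begin{thebibliography}{99}

\bibitem{AG} {\sc Armitage, D. H.} and {\sc Gardiner, S. J.},
\emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{AIM} {\s
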